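# Smooth functions and semiboundedness in expansions by a nowhere dense set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eleftheriou and Savatovsky proved that $(\mathbb R_{sbd},P)$ defines no new smooth functions if it has two tameness properties, (DP) and (DIM). We remove (DP), show that for nowhere dense $P$ the remaining hypothesis is necessary, and weaken smoothness to finite differentiability. We also determine exactly when such an expansion is semibounded. Over the restricted analytic functions, where their theorem fails, we prove that smooth definable functions have convergent Taylor series. They are analytic in $(\mathbb R_{an},2^{\mathbb Z})$, but not in general.

## 1. Introduction

"Definable" allows parameters, and "smooth" means $C^\infty$. Let $\overline{\mathbb R}$ be the real field and $\mathbb R_{an}$ its expansion by restricted analytic functions. "Subanalytic" means definable in $\mathbb R_{an}$.

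For $\mathcal F\in\{\overline{\mathbb R},\mathbb R_{an}\}$ and a subfield $\Lambda\subseteq\mathbb R$, let $\mathcal F_\Lambda$ be the ordered $\Lambda$-vector space $\mathbb R$ expanded by all bounded $\mathcal F$-definable sets. The structure
$$\mathbb R_{sbd}=(\mathbb R,<,+,(x\mapsto\lambda x)_{\lambda\in\mathbb R},\cdot|_{[0,1]^2})$$
has the same definable sets as $\overline{\mathbb R}_{\mathbb R}$. An expansion of $(\mathbb R,<,+)$ is *semibounded* if it defines no ordered field on $(\mathbb R,<)$.

Throughout, $P\subseteq\mathbb R$ is infinite. For o-minimal $\mathcal R$, let $(\mathcal R,P)^\#$ be the expansion of $\mathcal R$ by all subsets of all $P^k$. Call $P$ *$\mathcal R$-sparse* if $g(P^k)$ is nowhere dense for every $\mathcal R$-definable $g:\mathbb R^k\to\mathbb R$.

The dimension of a set is the largest $k$ such that some coordinate projection to $\mathbb R^k$ has interior. An expansion of $\mathcal R$ has (DIM) if
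$$\dim\bigcup_{t\in S}X_t=\max_{t\in S}\dim X_t$$
for every $\mathcal R$-definable family $(X_t)$ and every definable $S$ of dimension $0$.

### Previous results

The main theorem of Eleftheriou and Savatovsky [ES, Theorem 1.7] assumes that $P$ has empty interior and that $(\mathbb R_{sbd},P)$ has (DIM) and a decomposition property (DP). It concludes that every smooth definable function with open $\mathbb R_{sbd}$-definable domain is $\mathbb R_{sbd}$-definable. The analogue for $\overline{\mathbb R}$ is in [ES0].

The strongest extension I know is due to Savatovsky [S2], building on [S1]. It treats $(\mathcal R,P)^\#$ for reducts $\mathcal R$ of $\mathbb R_{sbd}$, up to new linear functions. It assumes that every nonempty definable subset of $\mathbb R$ has interior or an isolated point. Since (DP) also implies this, all these results exclude Cantor sets.

By [ES, Proposition 1.6], (DIM) suffices to preserve semiboundedness. By [ES, Remark 1.8], the main theorem fails over the restricted analytic functions, because $e^{2\pi\mathbb Z}$ then defines $\sin\log x$ on $(0,1)$.

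### New results

**Theorem A.** *Let $\mathcal R$ be $\mathbb R_{sbd}$ or $\overline{\mathbb R}$. Let $P$ be nowhere dense, and let $\mathcal M$ be any structure between $(\mathcal R,P)$ and $(\mathcal R,\overline P)^\#$. The following are equivalent.*

- *(a) Every smooth $\mathcal M$-definable function with open $\mathcal R$-definable domain is $\mathcal R$-definable.*
- *(b) For every $\mathcal M$-definable family of functions $f_z:\mathbb R^n\to\mathbb R$ there is a finite $r$ with the following property: if $f_z$ is $C^r$ on an open $\mathcal R$-definable set $U$, then $f_z|_U$ is $\mathcal R$-definable.*
- *(c) $P$ is $\mathcal R$-sparse.*
- *(d) $\mathcal M$ has (DIM).*
- *(e) Some compact set is not definable in $\mathcal M$.*

The equivalence of (c), (d) and (e) is essentially known from [FM, FHW, ES]. What is new is that they imply (a) and (b).

Theorem A contains [ES, Theorem 1.7], since (DIM) forces a set with empty interior to be nowhere dense (§2). It is strictly stronger, since there are $\mathbb R_{an}$-sparse Cantor sets [FKMS]. The order $r$ must depend on the family [ES, Remark 1.8].

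Call $D\subseteq \mathbb R$ *relatively dense* if $D+[-C,C]=\mathbb R$ for some $C$. Call $P$ *$\Lambda$-thin* if no set $\lambda_1P+\dots+\lambda_kP$ with $\lambda_i\in\Lambda$ is relatively dense.

**Theorem B.**

1. *Let $P$ be any $\Lambda$-thin set. The expansion of the ordered $\Lambda$-vector space $\mathbb R$ by all bounded sets and all subsets of all $P^k$ is semibounded. It defines $x\mapsto\alpha x$ only for $\alpha\in\Lambda$.*
2. *If $P$ is nowhere dense and not $\mathbb R$-thin, then $(\mathbb R_{sbd},P)$ defines every closed subset of every $\mathbb R^n$.*

*So for nowhere dense $P$, the structure $(\mathbb R_{sbd},P)$ is semibounded if and only if $P$ is $\mathbb R$-thin.*

**Theorem C.**

1. *Let $\mathcal R$ be $\mathbb R_{an}$ or $(\mathbb R_{an})_\Lambda$, and let $P$ be $\mathcal R$-sparse. Every smooth function definable in $(\mathcal R,\overline P)^\#$ has a convergent Taylor series at every point of its domain.*
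2. *For $\alpha>1$, every smooth function definable in $(\mathbb R_{an},\alpha^{\mathbb Z})$ is analytic.*
3. *The structure $(\mathbb R_{an},2^{\mathbb Z})^\#$ defines a smooth function near $0$ that vanishes for $x\le0$ and is positive for $x>0$.*

By (2), a smooth function definable in $((\mathbb R_{an})_\Lambda,\alpha^{\mathbb Z})$ is $(\mathbb R_{an})_\Lambda$-definable on each compact box in its domain. In these structures, failures such as $\sin\log x$ therefore occur only at the boundary of the domain or at infinity.

### Results used

**Fact 1** ([FM, last claim in the proof of Theorem A]). Let $\mathcal R$ be an o-minimal expansion of $(\mathbb R,<,+)$ and let $P$ be $\mathcal R$-sparse. Suppose $A\subseteq\mathbb R^{n+1}$ is definable in $(\mathcal R,P)^\#$ and all fibres $A_x\subseteq\mathbb R$ have empty interior. Then there is an $\mathcal R$-definable $g$ with $A_x\subseteq\overline{g(x,P^m)}$ for all $x$.

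**Fact 2** ([FHW]; see [HW, Facts 1.3, 2.1, 2.2, 2.8]). Suppose an expansion of $\overline{\mathbb R}_{\mathbb Q}$ does not define all compact sets. Let $X$ be definable, locally closed and of topological dimension $0$. If $g:X\to\mathbb R$ is continuous and definable, then $g(X)$ is nowhere dense.

**Fact 3** ([Ed, Fact 1.6]). Suppose an o-minimal expansion of $(\mathbb R,<,+)$ defines no bijection between a bounded and an unbounded interval. Then it is generated over $(\mathbb R,<,+)$ by its bounded definable sets and its definable linear maps.

Three facts about $\mathbb R_{an}$ are stated in §6.

## 2. Sparse sets

In this section and in §4, $\mathcal R$ is $\mathcal F$ or $\mathcal F_\Lambda$. "Length zero" means one-dimensional Hausdorff measure zero.

**Lemma 2.1.**

1. *If $P$ is $\mathcal R$-sparse, so is the closure of any finite union of sets $g(P^k)$ with $g$ definable in $\mathcal R$.*
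2. *A compact $\mathcal R$-sparse set is $\mathcal F$-sparse.*
3. *If $E$ is $\mathcal F$-sparse and $c$ is an $\mathcal F$-definable map with $c(E^l)\subseteq\mathbb R^N$ bounded, then $\overline{c(E^l)}$ has length zero.*

*Proof.* (1) The union $E$ is clearly sparse. We show by induction on $n$ that $h(\overline E^{\,n})$ is nowhere dense for $\mathcal R$-definable $h$. Partition $\mathbb R^n$ into cells $C$ on which $h$ is continuous. If $C$ is open, then $h(C\cap\overline E^{\,n})\subseteq\overline{h(E^n)}$. Otherwise a coordinate projection to $\mathbb R^{n-1}$ is injective on $C$, and induction applies.

(2) If $g$ is $\mathcal F$-definable, the restriction of $g/(1+|g|)$ to a bounded box is $\mathcal R$-definable.

(3) By (1), the set lies in a power of a compact sparse set. So it suffices to show that a compact $\mathcal F$-sparse set $D$ has upper box dimension $0$. We use the argument of [FHM].

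Choose $\xi$ at distance $\eta>0$ from all quotients $(a-a')/(b'-b)$ with entries in $D$. Then
$$|(a-a')+\xi(b-b')|\ge\eta|b-b'|,$$
so $(a,b)\mapsto a+\xi b$ is bi-Lipschitz on $D^2$. Hence $D+\xi D$ is a compact sparse set with twice the upper box dimension of $D$. This can be iterated, and the dimension never exceeds $1$. ∎

**Lemma 2.2.** *For nowhere dense $P$, conditions (c), (d) and (e) of Theorem A are equivalent.*

*Proof.* (c)⇒(d). By Lemma 2.1 and Fact 1, a definable $S$ of dimension $0$ lies in $E^m$ for some sparse $E$. After projecting, it suffices to show that if each $X_t\subseteq\mathbb R^n$, $t\in S$, has empty interior, then so does the union.

We induct on $n$. Let $Y_t\subseteq\mathbb R^{n-1}$ be the set of points over which $X_t$ has infinite fibre. By induction, $\bigcup_{t\in S}Y_t$ has empty interior. Over any other point, the fibre of $\bigcup_{t\in S}X_t$ lies in finitely many $\mathcal R$-definable images of $E^m$, so it is nowhere dense. The claim follows.

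(d)⇒(e). The middle-thirds Cantor set $C$ satisfies $C+C=[0,2]$, so (DIM) prevents it from being definable.

(e)⇒(c). Apply Fact 2 to $\overline P^{\,k}\cap C$, for cells $C$ on which $g$ is continuous. ∎

Suppose $P$ has empty interior but is dense in an interval $I$. Then $((P\cap I)\times\{0\})\cup(\{0\}\times(I\setminus P))$ has dimension $0$, and addition maps it onto $I$. So (DIM) fails, as observed in [ES].

## 3. Proof of Theorem B

Let $\mathbb R^*$ be an $|\mathbb R|^+$-saturated elementary extension of $\mathbb R$ with all its relations. Let $O$ be the convex hull of $\mathbb R$ in $\mathbb R^*$. The use of automorphisms fixing $O$ goes back to [PSS].

**Lemma 3.1.** *Let $V\supseteq O$ be a $\Lambda$-subspace of $\mathbb R^*$ and let $y\notin V$. Some automorphism of the ordered $\Lambda$-vector space $\mathbb R^*$ fixes $V$ pointwise and moves $y$.*

*Proof.* Choose a $\Lambda$-linear $\phi:\mathbb R^*\to\Lambda$ with $\phi|_V=0$ and $\phi(y)=1$. The map $z\mapsto z+\phi(z)$ has inverse $z\mapsto z-\phi(z)$. It fixes finite elements and preserves the sign of infinite ones. ∎

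Such an automorphism preserves every subset of every $V^k$.

*Proof of B(1).* Put $V=O+\operatorname{span}_\Lambda P^*$. The sets $\sum\lambda_iP+[-C,C]$ form a directed family of proper subsets of $\mathbb R$. So $V\ne\mathbb R^*$ by saturation. Applying Lemma 3.1 to $V+\Lambda x$ gives
$$f(x)\in V+\Lambda x\tag{1}$$
for every definable $f:\mathbb R\to\mathbb R$ and every $x\in\mathbb R^*$.

Inversion in an ordered field on $(\mathbb R,<)$ maps a bounded interval onto a ray. If the field were definable, then by (1) the subspace $V$ would contain a ray of $\mathbb R^*$. This is impossible.

Suppose $x\mapsto\alpha x$ is definable and $\alpha\notin\Lambda$. By (1) and saturation, $\mathbb R^*$ is a finite union of sets $(\alpha-\lambda_i)^{-1}V$ with $\lambda_i\in\Lambda$. These are proper subspaces over an infinite field, a contradiction. ∎

The next observation is a case of a Baire argument of Walsberg [W].

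**Lemma 3.2.** *If $P$ is not $\mathbb R$-thin, some real linear image of a power of $P$ is dense in $\mathbb R$.*

*Proof.* Let $D$ be a relatively dense linear image, and let $J$ be an open interval. The set of $\alpha$ with $(D-\alpha D)\cap J\neq\emptyset$ is open. It is dense because it contains $(D-J)/d$ for arbitrarily large $d\in D$. Apply Baire's theorem over all rational $J$. ∎

*Proof of B(2).* By Lemmas 3.2 and 2.2, all compact sets are definable. Hence so is every bounded countable set $\{a_j\}$, since it can be recovered from the closure of $\{(a_j,1/j):j\ge1\}$.

We first replace $P$ by a closed discrete set. For $a\in\overline P$, let $w(a)$ be the largest $s\in[0,1]$ with $(a,a+s)\cap\overline P=\emptyset$. Each set $\{w\ge\epsilon\}$ is $\epsilon$-separated. Since $P$ is nowhere dense, $w$ attains a positive maximum on $\overline P\cap[x,x+1]$ for each $x\in\overline P$.

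For bounded $x$ these maxima are bounded away from $0$. Indeed, $[x,x+1]$ then contains one of finitely many intervals $[j/2,(j+1)/2]$, and each of these contains an interval missing $\overline P$. So the definable set $P_0$ of all maximizers is closed and discrete, and $P\subseteq P_0+[-1,1]$.

Thus $P_0$ is not $\mathbb R$-thin, and some linear image $D=\ell(P_0^k)$ is dense. Order $P_0^k$ first by sup norm and then lexicographically. This definable order has type $\omega$. Let $d(x)=\ell(p)$, where $p$ is the first tuple with $\ell(p)\in(x-1,x]$.

Choose $\beta$ outside the countable set of quotients of differences of elements of $D$. Then $x\mapsto\beta x-d(\beta x)$ is a definable injection of $D$ into $[0,1)$. Hence every subset of every $D^n$ is definable. Every open set is a union of boxes with endpoints in $D$, so it is definable. ∎

## 4. Localization and contact

**Lemma 4.1.** *Let $P$ be $\mathcal R$-sparse and let $(f_z)$ be a family of functions $\mathbb R^n\to\mathbb R$ definable in $(\mathcal R,\overline P)^\#$. There is an $\mathcal F$-definable $H:\mathbb R^n\times\mathbb R^l\to[-1,1]$ with the following property. If $f_z$ is continuous at $a$, there is a compact $\mathcal F$-sparse set $E$ such that*
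$$f_z(a+x)-f_z(a)\in\overline{H(x,E^l)}\quad\text{for all $x$ near $0$.}$$

*Proof.* By Lemma 2.1 we may assume $P$ is closed. Fact 1 gives $g$ with $f_z(x)\in\overline{g(z,x,P^m)}$. For $w=(z,a,b,p)$ and $x\in[-1,1]^n$, put
$$H(x,w)=\max\{-1,\min\{1,g(z,a+x,p)-b\}\}.$$
Put $H(x,w)=0$ for other $x$.

Suppose $\mathcal R=\mathcal F_\Lambda$. Definable choice gives an $\mathcal R$-definable map $\rho$ selecting a representative of each class of the equivalence relation $H(\cdot,w)=H(\cdot,w')$. If $\sigma$ is an automorphism from Lemma 3.1 with $V=O$, then $H(\cdot,\sigma w)=H(\cdot,w)$, so $\sigma$ fixes $\rho(w)$. Hence $\rho(w)\in O^l$ for all $w\in(\mathbb R^*)^l$, which means that $\rho$ is bounded.

If $\mathcal R=\mathcal F$, let $\rho$ instead be a semialgebraic bijection $\mathbb R^l\to(-1,1)^l$, and reparametrize $H$ by $\rho$.

In both cases let $E$ be the closure of the set of coordinates of points of $\rho(z,a,f_z(a),P^m)$. It is compact, and it is $\mathcal F$-sparse by Lemma 2.1. The truncation is harmless because $|f_z(a+x)-f_z(a)|<1$ for small $x$. ∎

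The following lemma takes the place of (DP).

**Lemma 4.2.** *Let $U\subseteq\mathbb R^n$ be open and let $K\subseteq\mathbb R^N$ be compact of length zero. Let $\Phi$ be a $C^r$ function near $U\times K$, where $1\le r\le\infty$. Suppose that for each $x\in U$ some $c\in K$ has $\Phi(x,c)=0$. Then for each $a\in U$ there is $c\in K$ such that $\partial_x^\beta\Phi(a,c)=0$ for all $|\beta|\le r$.*

*Proof.* Consider a zero of $\Phi$ at which some $x$-derivative of order at most $r$ is nonzero. It lies in a set
$$\{\partial_x^\beta\Phi=0,\ \partial_{x_i}\partial_x^\beta\Phi\ne0\},\qquad|\beta|<r.$$
By the implicit function theorem, these sets are covered by countably many $C^1$ graphs $x_i=\psi(x',c)$ over compact boxes. Here $x'$ denotes the other coordinates of $x$.

For fixed $x'$, the values of $\psi(x',\cdot)$ on $K$ form a null set. By Fubini's theorem, for almost every $x$ there is no zero $(x,c)$ of this kind with $c\in K$. So the conclusion holds for a dense set of $a$. By compactness of $K$, it holds for all $a$. ∎

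## 5. Proof of Theorem A

For $d\ge 1$, let $S_d$ be the unit sphere in the space of real polynomials $Q(x_1,\dots,x_n,y)$ of degree at most $d$.

**Proposition 5.1.** *Let $K\subseteq S_d$ be compact of length zero. Let $f$ be $C^{d^2}$ on a connected open set $U\subseteq\mathbb R^n$. If the zero sets of the members of $K$ cover the graph of $f$, then a single irreducible $Q\in S_d$ vanishes on the graph. It is unique up to sign.*

*Proof.* Let $T_a$ be the Taylor polynomial of $f$ of order $d^2$ at $a$. Put
$$\nu_a(Q)=\operatorname{ord}_aQ(x,T_a(x)).$$
Then $\nu_a(QQ')=\nu_a(Q)+\nu_a(Q')$. For $s\le d^2$, the inequality $\nu_a(Q)>s$ says that all derivatives of $Q(x,f(x))$ of order at most $s$ vanish at $a$. Say that $Q\in S_d$ *osculates at $a$* if
$$\nu_a(Q)>d\deg Q.$$
This condition is closed in $(a,Q)$, because $Q_j\to Q$ implies $\deg Q_j\ge\deg Q$ for large $j$.

*Step 1: existence.* Apply Lemma 4.2 to $\Phi(x,Q)=Q(x,f(x))$. At each $a$, some member of $K$ osculates. Since $\nu_a$ and degree are both additive, every osculating polynomial has an osculating irreducible factor.

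*Step 2: uniqueness.* A nonzero polynomial in $x$ alone has order at most its degree. So every osculating polynomial involves $y$.

Suppose two nonproportional irreducible polynomials $Q,Q'$ osculate at $a$. Their resultant in $y$ is a nonzero polynomial in $x$ of degree at most $\deg Q\deg Q'$. It lies in the ideal $(Q,Q')$, so its order at $a$ is at least
$$\min(\nu_a(Q),\nu_a(Q'))>\deg Q\deg Q'.$$
This is impossible. So there is a unique irreducible $Q_a\in S_d/\{\pm1\}$ osculating at $a$, and it divides every polynomial osculating at $a$.

*Step 3: the $Q_a$ lie in a set of length zero.* The relation $\{(Q,Q')\in S_d^2:Q'\text{ divides }Q\}$ is semialgebraic and has finite fibres over $Q$. By $C^1$ cell decomposition, it is a finite union of graphs of $C^1$ maps on submanifolds. Such maps preserve length zero, and each $Q_a$ divides a member of $K$.

*Step 4: constancy.* Let $e=\max_a\deg Q_a$ and $W=\{a:\deg Q_a=e\}$. Suppose $a_j\to a\in W$. Any limit point of $(Q_{a_j})$ osculates at $a$, so it is a multiple of $Q_a$. It has degree at most $e$, so it equals $Q_a$. Thus $Q_{a_j}\to Q_a$, and $a_j\in W$ for large $j$.

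So $W$ is open and $a\mapsto Q_a$ is continuous on $W$. A connected set of length zero is a point, so this map is locally constant on $W$.

Fix $a_0\in W$. The set $\{a:Q_a=Q_{a_0}\}$ is open by the above. It is closed because osculation is a closed condition. Hence it equals $U$, and $Q_{a_0}$ vanishes on the graph. Any member of $S_d$ vanishing on the graph osculates everywhere, which gives uniqueness. ∎

The order $d^2$ is sharp. Gluing the branches of $y=x^d$ and $y+y^d=x^d$ at the origin gives a $C^{d^2-1}$ function whose graph lies on no irreducible curve.

*Proof of Theorem A.* Clearly (b)⇒(a). Also (a)⇒(e), since $\exp|_{(0,1)}$ is not semialgebraic. By Lemma 2.2, it remains to prove (c)⇒(b).

Take the semialgebraic $H$ from Lemma 4.1. Its graph is described by sign conditions on finitely many polynomials $q_i(x,y,t)$. For each $t$, form the product of those $q_i(\cdot,\cdot,t)$ that are not identically zero. This product vanishes on the graph of $H(\cdot,t)$, because that graph has no interior. Normalizing gives an integer $d$ and a semialgebraic map $t\mapsto R_t\in S_d$ with $R_t(x,H(x,t))=0$ for all $x$. Put $r=d^2$.

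Let $f=f_z$ be $C^r$ on an open $\mathcal R$-definable set $U$. Fix $a\in U$ and take $E$ from Lemma 4.1. The compact set $K=\overline{\{R_t:t\in E^l\}}$ has length zero by Lemma 2.1. By compactness, the zero sets of its members cover the graph of $f(a+x)-f(a)$ near $0$.

By Proposition 5.1, an irreducible polynomial of degree at most $d$ vanishes on the graph of $f$ near $a$. By uniqueness, one such polynomial $Q$ works on a whole connected component of $U$.

Take a cell decomposition compatible with this component and with $\{Q=0\}$. On each open cell of the component, $f$ is one of the finitely many continuous roots of $Q$. Taking closures, and using that $U$ has finitely many components, we see that $f|_U$ is semialgebraic. This settles the case $\mathcal R=\overline{\mathbb R}$.

If $\mathcal R=\mathbb R_{sbd}$, then $\overline P$ is sparse, so it is $\mathbb R$-thin by Lemma 3.2. By the proof of B(1), $\mathcal M$ defines no bijection between a bounded and an unbounded interval. Apply Fact 3 to its o-minimal reduct $(\mathbb R_{sbd},f|_U)$, whose bounded definable sets are semialgebraic. It follows that $f|_U$ is $\mathbb R_{sbd}$-definable. ∎

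## 6. Convergence of Taylor series

**Fact 4** ([DMM, §2]). The field $\mathbb L=\bigcup_q\mathbb R((X^{1/q}))$, with $X$ positive infinitesimal, is naturally an elementary extension of $\mathbb R_{an}$. A subfield containing $\mathbb R$ is definably closed if it is closed under restricted analytic functions and roots of positive elements. The definable closure of $\mathbb R\cup\{X\}$ is the field of convergent Puiseux series.

**Fact 5** (preparation theorem [LR]). Let $H(x,t)$ be subanalytic, with $x\in\mathbb R$. There is a finite subanalytic cell decomposition, with $x$ as last variable, such that on each cell whose fibres are intervals
$$H=A(t)|x-\theta(t)|^\mu\,V\big(\psi(t),\,b_1(t)|x-\theta(t)|^{1/q},\,b_2(t)|x-\theta(t)|^{-1/q}\big).$$
Here $\mu\in\mathbb Q$, $q\ge1$, $x\neq\theta(t)$, and $A,\theta,\psi,b_1,b_2$ are subanalytic. The argument of $V$ lies in a cube $[-1,1]^N$, near which $V$ is analytic and positive.

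**Fact 6** ([Mi, §§3.4, 8.6]). The structure $(\mathbb R_{an},\alpha^{\mathbb Z})$ is d-minimal, so $\alpha^{\mathbb Z}$ is $\mathbb R_{an}$-sparse. Each definable function is given piecewise by finitely many compositions of subanalytic functions and $\lambda$. Here $\lambda(x)=\max(\alpha^{\mathbb Z}\cap(0,x])$ for $x>0$, and $\lambda(x)=0$ otherwise.

We will show that a smooth definable function satisfies a Lipschitz differential equation along a sequence of points. The next proposition says that this suffices.

**Proposition 6.1.** *Let $W:\mathbb R^k\to\mathbb R^k$ be subanalytic and Lipschitz. Let $y$ be a smooth germ at $0$ satisfying $xy'(x)=W(y(x))$ along a sequence $x\downarrow0$. Then the Taylor series $\hat y$ of $y$ converges.*

*Proof.* Let $y_N$ be the Taylor polynomial of order $N$. The inequality $\|xy_N'-W(y_N)\|\le x^N$ holds eventually along the sequence. By o-minimality it holds for all small $x>0$, and hence at $X$. Since $W$ is Lipschitz and $N$ is arbitrary,
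$$X\hat y'=W(\hat y)\quad\text{in }\mathbb L.$$

Suppose $\hat y$ diverges. Let $\hat w=\pi\hat y$ be a maximal subtuple that is independent over $\mathbb R\cup\{X\}$ for definable closure. It has length $m\ge1$, and $\hat y=h(X,\hat w)$ for some subanalytic $h$. By independence, any subanalytic condition true at $(X,\hat w)$ holds on an open cell whose extension to $\mathbb L$ contains that point. In particular, $h$ is $C^1$ there.

*Step 1: an equation with bounded derivative.* The matrix $J=\partial_wh(X,\hat w)$ has rank $m$. Choose a coordinate projection $\pi'$ to $m$ coordinates that maximizes $|\det\pi'J|$. Then $\hat w$ is an isolated solution of $\pi'h(X,w)=\pi'\hat y$, so it is definable from $X$ and $\pi'\hat y$.

We may therefore replace $\pi$ by $\pi'$. By the chain rule, this replaces $J$ by $J(\pi'J)^{-1}$. By Cramer's rule, the entries of this matrix have absolute value at most $1$.

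Put $Z=\pi\circ W\circ h$. Then $X\hat w'=Z(X,\hat w)$. On an open cell $\Omega$ around $(X,\hat w)$, the map $Z$ is $C^1$ and $\partial_wZ$ is bounded.

*Step 2: an analytic expression for $Z$.* Let $w_N$ be the truncation of $\hat w$ at degree $N$, and put $\hat z_N=X^{-N}(\hat w-w_N(X))$. Let $\mathbb K$ be the set of all elements
$$X^sA(X^{1/q},\hat z_N),\qquad s\in\mathbb Q,\quad q,N\ge1,\quad A\text{ a convergent power series}.$$
We have $\hat z_N=p_j(X)+X^j\hat z_{N+j}$, where $p_j$ is a polynomial with $p_j(0)=0$. So $N$ can always be increased, and $\mathbb K$ is a ring.

Suppose $A(X^{1/q},\hat z_N)$ is nonzero, of order $\mu$. For $j>\mu$, the series $A(X^{1/q},p_j(X)+X^jz)$ is congruent to $A(X^{1/q},p_j(X))$ modulo $X^j$, and the latter has order $\mu$. So the former is $X^\mu$ times a unit in $\mathbb R\{X^{1/q},z\}$.

It follows that $\mathbb K$ is closed under inverses, roots of positive elements and restricted analytic functions. By Fact 4, the coordinates of $Z(X,\hat w)$ lie in $\mathbb K$. After shrinking $\Omega$, the resulting formula for $Z$ holds throughout $\Omega$.

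The extension of $\Omega$ is open, and the powers of $X$ tend to $0$ in $\mathbb L$. So for large $N$ it contains $(X,w_N(X)+X^Nz)$ for all $\|z\|\le1$. Fix such an $N$, at least as large as the one in the formula for $Z$. By transfer, $\Omega$ contains $(x,w_N(x)+x^Nz)$ for all $\|z\|\le1$ and all small $x>0$. Therefore
$$B(x,z)=x^{-N}\big(Z(x,w_N(x)+x^Nz)-xw_N'(x)\big)-Nz$$
has a convergent expansion $\sum_{j\ge j_0}B_j(z)x^{j/q}$ for small $x>0$ and small $z$.

The derivative $\partial_zB=\partial_wZ-N\,\mathrm{Id}$ is bounded, so $B_j$ is constant for $j<0$. The formal identity $X\hat z_N'=B(X,\hat z_N)$ forces these constants to vanish.

*Step 3: convergence.* Put $T=X^{1/q}$. Then $\hat z_N$ is a formal solution of a system $T\,dz/dT=\tilde B(T,z)$ with $\tilde B$ analytic at the origin. Such a solution converges, by the classical theorem of Briot and Bouquet. We recall the proof.

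Let $L$ be a complex Lipschitz constant for $\tilde B$ near the origin. Let $p$ be the truncation of the solution at a degree $\nu>2L$. The map
$$v\mapsto\int_0^T\big(\tilde B(s,p+v)-sp'\big)\frac{ds}{s}$$
is a contraction of the set of holomorphic $v$ with $\|v(T)\|\le|T|^\nu$ on a small disc, for the norm $\sup\|v(T)\|/|T|^\nu$. Its fixed point gives a convergent solution. If this differed from the formal solution, the order of the difference would be an eigenvalue of $\partial_z\tilde B(0,0)$ of size at least $\nu$. That is impossible.

Thus $\hat w$ converges, contradicting its independence. ∎

### Proof of C(1)

It suffices to treat one variable. Indeed, suppose a series $\sum h_j$ of homogeneous polynomials converges near $0$ on every line through $0$. Baire's theorem gives $|h_j|\le C^j$ on some box, for all $j\ge1$. Lagrange interpolation in each variable then bounds the coefficients of $h_j$ by $C_1^j$.

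So let $f$ be smooth near $0\in\mathbb R$, with $f(0)=0$. Lemma 4.1 gives $f(x)\in\overline{H(x,E^l)}$ for small $x$. Here $H$ is bounded and subanalytic, and $E$ is compact and $\mathbb R_{an}$-sparse. Prepare $H$ by Fact 5.

*Choosing a sequence.* Let $D$ be the closure of the set of all centres $\theta(t)$ and all finite endpoints of fibres of cells, for $t\in E^l$. It is sparse. We claim that there are $\eta>0$ and $\epsilon_i\downarrow0$ with
$$\operatorname{dist}(\epsilon_i,D)\ge\eta\epsilon_i.$$
This is clear unless $D$ contains a sequence $d_i\downarrow0$. In that case choose $\xi\in(1,2)$ at distance at least $2\eta>0$ from all quotients of elements of $D$, and put $\epsilon_i=\xi d_i$.

*A single analytic family.* Let $\epsilon=\epsilon_i$ and $t\in E^l$. The points $\epsilon(1+u)$ with $|u|<\eta$ lie in the fibre of one cell, and
$$|\epsilon(1+u)-\theta(t)|=|\epsilon-\theta(t)|(1+\kappa u),\qquad|\kappa|\le1/\eta.$$
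Hence
$$H(\epsilon(1+u),t)=c_0(1+\kappa u)^\mu\,V\big(\psi,\,\beta_1(1+\kappa u)^{1/q},\,\beta_2(1+\kappa u)^{-1/q}\big).$$
Since $H$ is bounded and $V$ is bounded away from $0$, the tuple $c=(c_0,\kappa,\psi,\beta_1,\beta_2)$ lies in a compact box depending only on the cell and on $\eta$.

Place these finitely many boxes disjointly in one Euclidean space, and call their union $\Gamma$. We obtain $\eta_1>0$ and one function $F$, analytic near $[-\eta_1,\eta_1]\times\Gamma$, such that
$$H(\epsilon_i(1+u),t)=F(u,c(\epsilon_i,t))\qquad(|u|\le\eta_1,\ t\in E^l).$$

For fixed $i$, the map $c(\epsilon_i,\cdot)$ is subanalytic. So $K_i=\overline{c(\epsilon_i,E^l)}$ has length zero. For large $i$, apply Lemma 4.2 to $f(\epsilon_i(1+u))-F(u,c)$. It gives $\gamma_i\in K_i$ such that $f(\epsilon_i(1+u))$ and $F(u,\gamma_i)$ have the same Taylor series at $u=0$.

Put $\delta=x\,d/dx$ and $\phi_j(c)=((1+u)\partial_u)^jF(0,c)$. Then
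$$\delta^jf(\epsilon_i)=\phi_j(\gamma_i)\qquad\text{for all }j.\tag{2}$$

*A Lipschitz equation.* Pass to a subsequence with $\gamma_i\to\gamma$. We use a Bautin ideal argument. The ring of analytic germs at $(\gamma,\gamma)$ is Noetherian. So for some $k\ge1$, the germ $\phi_k(c)-\phi_k(c')$ lies in the ideal generated by the germs $\phi_j(c)-\phi_j(c')$ with $j<k$.

Write $\phi=(\phi_0,\dots,\phi_{k-1})$. On a small closed ball $\Delta$ around $\gamma$ we then have
$$|\phi_k(c)-\phi_k(c')|\le C\|\phi(c)-\phi(c')\|.$$
McShane's formula
$$G(y)=\min_{c\in\Delta}\big(\phi_k(c)+C\|y-\phi(c)\|\big)$$
defines a subanalytic Lipschitz function with $G\circ\phi=\phi_k$ on $\Delta$.

By (2), the smooth curve $y=(f,\delta f,\dots,\delta^{k-1}f)$ satisfies
$$xy'=(y_1,\dots,y_{k-1},G(y))$$
at $x=\epsilon_i$ for all large $i$, where coordinates are indexed from $0$. Proposition 6.1 completes the proof. ∎

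### Proof of C(2)

By C(1), the Taylor series of $f$ at $a$ has an analytic sum $g$. The function
$$\omega(t)=\max_{\|x-a\|\le t}|f(x)-g(x)|$$
is definable for small $t>0$, and it is $O(t^N)$ for every $N$.

We claim that each composition as in Fact 6 agrees with a subanalytic function at all small $t\in\alpha^{q\mathbb Z}$, for a suitable $q\ge1$. By induction, it suffices to treat $\lambda\circ h$ with $h$ subanalytic and eventually positive. For some $\mu\in\mathbb Q$, the quotient $h(t)/t^\mu$ tends monotonically to a positive limit. If $q\mu\in\mathbb Z$, then
$$\lambda(h(t))=t^\mu\lambda(h(t)/t^\mu)\qquad(t\in\alpha^{q\mathbb Z}),$$
and the last factor is eventually constant. This proves the claim.

So $\omega$ agrees with a subanalytic function along a sequence tending to $0$. A nonzero subanalytic germ is asymptotic to a nonzero multiple of a power of $t$. Hence $\omega(t)=0$ for some $t>0$, and $f=g$ near $a$. ∎

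## 7. A flat definable function: proof of C(3)

For $t>0$, consider the positive, analytic, semialgebraic function
$$h(x,t)=\frac12\left(1+\frac{x-t}{\sqrt{(x-t)^2+4t^3}}\right).$$
Expanding the square root gives convergent series $A,B$ without constant term such that, for small $t>0$,
$$h=t\,e^{A(x/t,\,t)}\ \text{ if $x/t>0$ is small},\qquad h=e^{B(t/x,\,t)}\ \text{ if $t/x>0$ is small}.$$
Write $A(v,t)=\sum a_{ij}v^it^j$, and put
$$R(x)=\sum_ia_{ii}x^i,\qquad\Psi(v,t)=\sum_{i\ne j}\frac{a_{ij}}{2^{i-j}-1}v^it^j.$$
Both series converge, and
$$A(v,t)=R(vt)+\Psi(2v,t/2)-\Psi(v,t).\tag{3}$$

Put $t_m=2^{-m}$ and fix a large integer $M$. For small $x>0$ define
$$f(x)=e^{R(x)\log_2x}\prod_{m\ge M}h(x,t_m).$$
The expression involving $B$ shows that the product converges uniformly on a complex neighbourhood of each $x>0$. So $f$ is positive and analytic.

Let $n\ge2M$, $t=t_n$ and $t\le x\le2t$. Split the product into the ranges $m\le n-M$, $|m-n|<M$ and $m\ge n+M$. The first part telescopes by (3). We obtain $f(x)=\tau_nG(x,t_n)$, where
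$$\tau_n=\prod_{m=M}^{n-M}t_m=2^{-n(n-2M+1)/2},\qquad G(x,t)=e^{\Theta(x,t)}\prod_{|j|<M}h(x,2^jt),$$
and
$$\begin{aligned}\Theta(x,t)={}&\big(\log_2(x/t)-2M+1\big)R(x)+\Psi(2^{1-M}x/t,\,2^{M-1}t)\\&-\Psi(2^Mx,\,2^{-M})+\sum_{j\ge M}B(2^{-j}t/x,\,2^{-j}t).\end{aligned}$$

As a function of $(x/t,t)$, $\Theta$ is analytic near $[1,2]\times[0,t_{2M}]$. Hence $G$ is subanalytic. The set of pairs $(t_n,\tau_n)$ lies in $(2^{\mathbb Z})^2$, so $f$ is definable in $(\mathbb R_{an},2^{\mathbb Z})^\#$.

For each $k$, the function $t\mapsto\max_{t\le x\le2t}|\partial_x^kG(x,t)|$ is finite and subanalytic. It is therefore $O(t^{-N_k})$ for some $N_k$. Since $\tau_n$ decays faster than every power of $t_n$, all derivatives of $f$ tend to $0$ as $x\downarrow0$. Extending $f$ by $0$ for $x\le0$ gives the required function. ∎
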